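# Tukey depth determines log-concave measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Molina-Fructuoso and Murray that the Tukey depth of a log-concave measure, in any dimension, is the unique viscosity solution of their Hamilton–Jacobi equation. We then use the equation to prove that every log-concave measure is determined by its depth among all Borel probability measures. Light tails and regularity cannot replace log-concavity. We construct distinct positive Schwartz densities with the same depth in every dimension $n\ge2$, and distinct compactly supported $C^k$ densities with the same depth in the plane.

## 1. Introduction

The Tukey (halfspace) depth of a Borel probability measure $\nu$ on $\mathbb R^n$, $n\ge 2$, is
$$T_\nu(x)=\inf\{\nu(H): H\text{ is a closed halfspace containing }x\}.$$
Its upper level sets serve as multivariate quantiles. In convex geometry they are known as convex floating bodies [NSW]. We address two basic questions.

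**Does a differential equation determine the depth?** For a measure with density $\rho$, Molina-Fructuoso and Murray [MM] derived the equation
$$|\nabla u(x)|=\int_{(y-x)\cdot\nabla u(x)=0}\rho(y)\,d\mathcal H^{n-1}(y).\tag{HJ}$$
For continuous compactly supported densities with positive sections, they proved that the viscosity solution is a lower bound for the depth. They showed that equality can fail, and that it holds for uniform measures on planar convex domains. They conjectured equality for every log-concave measure in every dimension [MM, §4.2]. Calder and Lee [CL] developed monotone numerical schemes for (HJ).

**Does the depth determine the measure?** This is the characterization problem, which Nagy [N] calls perhaps the most fundamental problem in the theory of data depth. Laketa and Nagy [LN] list two classes for which the answer is known to be positive when $n\geq2$:

- finitely atomic measures [SR, K, LPN];
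- measures all of whose Dupin floating bodies exist [KZ, NSW], meaning that every halfspace touching $\{T_\nu\ge\alpha\}$ has mass exactly $\alpha$.

The second class contains the centrally symmetric log-concave measures [MR1, Bo], but it does not contain even the uniform measure on a triangle. In general the answer is negative [N]. The counterexamples in [N, LN] have no first moment.

### Results

Outside Section 6, $\mu$ is a probability measure with a log-concave density $\rho$. We write $\Omega$ for the interior of $\{\rho>0\}$ and $T=T_\mu$. We assume no symmetry, smoothness or bounded support.

A closed halfspace $H$ is *minimal at $x$* if $x\in\partial H$ and $\mu(H)=T(x)$. Let $C_0(\Omega)$ be the space of continuous functions on $\mathbb R^n$ that vanish outside $\Omega$ and at infinity. For $x\in\Omega$ and $p\neq0$, put
$$N_x(p)=\left(\inf_{z\in\mathbb R^n}\frac1{|p|}\int_{p^\perp}e^{z\cdot y}\rho(x+y)\,d\mathcal H^{n-1}(y)\right)^{-1},\qquad N_x(0)=0.$$

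**Theorem A.**

1. $T$ is the unique viscosity solution of (HJ) in $\Omega$ that belongs to $C_0(\Omega)$.
2. If a halfspace $H$ is minimal at some point, then so is every halfspace $H'\subset H$ with $\mu(H')>0$.
3. Each $N_x$ is a norm, and $T$ is the Finsler distance to the boundary for the dual norms $N_x^*$:
$$T(x)=\min_\xi\int N^*_{\xi(s)}(\xi'(s))\,ds\qquad(x\in\Omega).$$
Here $\xi:(0,\ell]\to\Omega$ ranges over locally Lipschitz curves that end at $x$ and leave every compact subset of $\Omega$ as $s\downarrow0$.

Part 1 is the conjecture of [MM]. Part 2 shows that if the Dupin floating body exists at one level, it exists at all smaller levels. For symmetric $\mu$, every halfspace of mass $1/2$ is minimal at the centre, so this recovers the existence theorem for symmetric measures quoted above.

**Theorem B.** Let $\nu,\nu_1,\nu_2,\dots$ be arbitrary Borel probability measures on $\mathbb R^n$.

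1. If $T_\nu=T$, then $\nu=\mu$.
2. Let $0<\alpha_0\le\max T$ and $W=\{T<\alpha_0\}$. If $T_\nu=T$ on $W$, then $\nu|_W=\mu|_W$.
3. If $T_{\nu_j}\to T$ pointwise, then $\nu_j\to\mu$ weakly.

**Theorem C.**

1. For every $n\ge2$ and $0<\beta<1$, there are two distinct, strictly positive Schwartz probability densities on $\mathbb R^n$ that are $O(e^{-|y|^\beta})$ and have the same depth.
2. For every finite $k$, there are two distinct compactly supported $C^k$ probability densities on $\mathbb R^2$ with the same depth.

Embedding the plane in $\mathbb R^n$ gives compactly supported atomless counterexamples for every $n\geq2$. We do not settle the case of compactly supported $C^\infty$ densities, or of compactly supported densities when $n\ge3$.

### Method and credit

The norm $N_x$ is a functional version of the convex intersection body of Meyer and Reisner [MR3]. The balancing argument in Section 3 adapts an idea from [MR2]. The convexity of $N_x$ gives Theorem A(1), and the maximum principle then gives A(2).

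For Theorem B, the depth directly reveals the masses of only some halfspaces. We show that these include entire tails of one-dimensional projections, in a set of directions of positive measure. A version of Strichartz's moment argument [St] for measurable sets of directions then recovers the measure. See [W] for a related support theorem.

Throughout, $c,C$ denote positive constants that may change from line to line.

## 2. Sections and minimal halfspaces

We use standard facts on log-concave functions [BGVV, Ch. 2]. The density satisfies $\rho(y)\le Ce^{-c|y|}$ and is continuous outside $\partial\Omega$. Marginals and convolutions of log-concave functions are log-concave (Prékopa's theorem).

For $p\ne0$, $t\in\mathbb R$ and a polynomial $w$, put
$$H(p,t)=\{y:p\cdot y\ge t\},\qquad S(p,t)=\mu(H(p,t)),\qquad R_w(p,t)=\frac1{|p|}\int_{p\cdot y=t}w\rho\,d\mathcal H^{n-1}.$$
Write $R=R_1$. The function $R_w(p,\cdot)$ is the density of the image of $w\mu$ under $y\mapsto p\cdot y$. Differentiating $\int\phi(p\cdot y)w(y)\,d\mu(y)$ in $p$ gives, in the sense of distributions,
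$$\partial_tS=-R,\qquad \partial_{p_i}S=R_{y_i},\qquad \partial_{p_i}R_w=-\partial_tR_{y_iw}.\tag{1}$$

We have $T(x)=\min_{|\theta|=1}S(\theta,\theta\cdot x)$. This function belongs to $C_0(\Omega)$ and is positive on $\Omega$. It is Lipschitz because $R(\theta,t)$ is bounded for $|\theta|=1$.

Let $\mathcal U=\{0<S<1\}$. This is the open set of $(p,t)$ whose hyperplane meets $\Omega$. On $\mathcal U$ we have $R>0$, and the section has a barycentre
$$\bar y(p,t)=\frac{(R_{y_1},\dots,R_{y_n})}{R}\in\Omega.$$

**Lemma 1.** Each $R_w$ is locally Lipschitz on $\mathcal U$. Consequently $S\in C^{1,1}_{\rm loc}(\mathcal U)$.

*Proof.* Let $\rho_\varepsilon$ be the convolution of $\rho$ with the Gaussian of variance $\varepsilon\le1$. It is a positive log-concave Schwartz function, and $\rho_\varepsilon\le Ce^{-c|y|}$ uniformly in $\varepsilon$. Fix a closed ball $\bar B(x_0,2r)\subset\Omega$. On this ball, $\rho_\varepsilon\ge c$ uniformly in $\varepsilon$.

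Let $L$ be a hyperplane through a point $x\in B(x_0,r)$. For $|e|\le r$ and any $y$, concavity gives
$$\log\rho_\varepsilon(x+e)\le\log\rho_\varepsilon(y)+\nabla\log\rho_\varepsilon(y)\cdot(x+e-y).$$
Optimizing over $e$, we get
$$r|\nabla\rho_\varepsilon(y)|\le C\rho_\varepsilon(y)+(x-y)\cdot\nabla\rho_\varepsilon(y).$$
Multiply by $(1+|y|^2)^k$ and integrate over $L$. The field $x-y$ is tangent to $L$, so the last term can be integrated by parts. Thus $\int_L(1+|y|^2)^k|\nabla\rho_\varepsilon|$ is bounded uniformly in $\varepsilon$ and $L$.

It follows that the section integrals $R_w^\varepsilon$ of $\rho_\varepsilon$ have $t$-derivatives that are locally bounded on $\mathcal U$, uniformly in $\varepsilon$. By (1), the same holds for their $p$-derivatives. A hyperplane meeting $\Omega$ meets $\partial\Omega$ in an $\mathcal H^{n-1}$-null set. Hence $R_w^\varepsilon\to R_w$ on $\mathcal U$ by dominated convergence, and the Lipschitz bounds pass to the limit. ∎

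For $0<\alpha<1$, define the quantile $q(\alpha,p)$ by $S(p,q(\alpha,p))=\alpha$. By (1) and the implicit function theorem, $q\in C^{1,1}_{\rm loc}$ and
$$\partial_\alpha q=-\frac1{R(p,q)},\qquad \nabla_pq=\bar y(p,q)=:\gamma(\alpha,p).\tag{2}$$
The map $(\alpha,p)\mapsto(p,q(\alpha,p))$ is a $C^1$ diffeomorphism onto $\mathcal U$.

The next lemma is classical. Part (a) goes back to Dupin.

**Lemma 2.** (a) If $H(p,t)$ is minimal at $x\in\Omega$, then $x=\bar y(p,t)$. (b) $T$ has exactly one maximum point.

*Proof.* The gradient of $p\mapsto S(p,p\cdot x)$ is $R\,(\bar y-x)$, which gives (a).

For (b), let $x_1,x_2$ maximize $T$, and let $H$ be minimal at their midpoint. Interior points of $H$ have depth less than $\mu(H)$, so neither $x_i$ is interior to $H$. Both therefore lie on $\partial H$, and $H$ is minimal at both. By (a), $x_1=x_2$. ∎

For $x\in\Omega$, define the compact set
$$Y(x)=\{-R(\theta,\theta\cdot x)\,\theta:\ |\theta|=1,\ H(\theta,\theta\cdot x)\text{ is minimal at }x\}.$$
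The $x$-gradient of $S(\theta,\theta\cdot x)$ is jointly continuous on $\Omega\times S^{n-1}$. The standard formula for a minimum of such functions [BC, §II.2] gives
$$T(x+v)=T(x)+\min_{p\in Y(x)}p\cdot v+o(|v|).\tag{3}$$
Hence the superdifferential is $D^+T(x)=\operatorname{conv}Y(x)$. The subdifferential $D^-T(x)$ equals $Y(x)$ if this set is a singleton, and is empty otherwise.

In particular, at a point $x\in\Omega$ where $T$ is differentiable, $\nabla T(x)\ne0$ and the unique minimal halfspace is
$$H_x=\{y:\nabla T(x)\cdot(y-x)\le0\}.$$

## 3. Two concavity results

We use Ball's theorem [Ba], in the form that does not require symmetry [BGVV, §2.5]. If $f$ is integrable, log-concave and positive near $0$, then
$$v\mapsto\left(\int_0^\infty f(sv)\,ds\right)^{-1}$$
is subadditive.

**Proposition 3.** For $x\in\Omega$, the function $N_x$ is a norm, and $N_x(p)$ is upper semicontinuous in $x$. Moreover, for $p\neq 0$,
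$$N_x(p)\ge\frac1{R(p,p\cdot x)},\quad\text{with equality if }\bar y(p,p\cdot x)=x.\tag{4}$$

*Proof.* Taking $z=0$ gives the inequality in (4). The equality case follows from $e^s\ge1+s$.

We may restrict the infimum defining $N_x(p)$ to $z\in p^\perp$. Since $\rho$ is bounded below near $x$, nearly minimizing $z$ stay bounded. This remains true uniformly when $x$ moves slightly, or when the integral is restricted to $|y|\le k$ with $k\ge1$.

Passing to convergent subsequences of such $z$ and applying Fatou's lemma gives three facts. The infimum is positive. It is lower semicontinuous in $x$. Finally, it is the limit of the restricted infima as $k\to\infty$.

Clearly $N_x(\lambda p)=|\lambda|N_x(p)$. So it remains to prove the triangle inequality for linearly independent $p_1,p_2$, and we may assume that $x=0$ and $\rho$ has compact support. Put $p=p_1+p_2$, and write $J(p,z)$ for the expression inside the infimum.

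Fix $z$. Let $f$ be the density on $\mathbb R^2$ of the image of $e^{z\cdot y}\rho(y)\,dy$ under $y\mapsto(p_1\cdot y,p_2\cdot y)$, defined by integration over fibres. It is log-concave, compactly supported and positive near $0$. For $\lambda\in\mathbb R$, set
$$r(v)=\int_0^\infty e^{\lambda s(v_1+v_2)}f(sv)\,ds.$$
By Fubini's theorem,
$$\begin{aligned}
J_1&:=J(p_1,z+\lambda p)=r(e_2)+r(-e_2),\\
J_2&:=J(p_2,z+\lambda p)=r(e_1)+r(-e_1),\\
J(p,z)&=r(e_1-e_2)+r(e_2-e_1).
\end{aligned}$$
As $\lambda$ runs from $-\infty$ to $\infty$, the ratio $r(e_1)/J_2$ runs continuously from $0$ to $1$, while $r(-e_2)/J_1$ runs from $1$ to $0$. Choose $\lambda$ so that both equal the same $\kappa\in(0,1)$. Ball's theorem gives
$$r(e_1-e_2)\ge\frac{\kappa}{J_1^{-1}+J_2^{-1}},\qquad r(e_2-e_1)\ge\frac{1-\kappa}{J_1^{-1}+J_2^{-1}}.$$
Adding these,
$$J(p,z)^{-1}\le J_1^{-1}+J_2^{-1}\le N_0(p_1)+N_0(p_2).$$
Now take the supremum over $z$. ∎

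On $\mathcal U$, define the inertia matrix of the section by
$$M_{ij}=R_{y_iy_j}-R\,\bar y_i\bar y_j.$$
It is symmetric, and $M(p,t)p=0$.

**Proposition 4.** Let $|\theta|=1$ and $0\ne v\perp\theta$. Then $m(t)=v\cdot M(\theta,t)v$ is positive and log-concave on the interval $\{t:(\theta,t)\in\mathcal U\}$.

*Proof.* Put
$$m_\pm(a,t)=\int_{\theta\cdot y=t}(v\cdot y-a)_\pm^2\,\rho(y)\,d\mathcal H^{n-1}(y).$$
Both functions are log-concave in $(a,t)$ by Prékopa's theorem. Also $m(t)=\min_a(m_++m_-)(a,t)>0$.

Let $t=(t_0+t_1)/2$, and let $a$ attain this minimum at $t$. The ratio $m_+/(m_++m_-)$ runs continuously from $1$ to $0$ as its first argument runs through $\mathbb R$. So for some $s$ it takes the same value $\kappa$ at $(a-s,t_0)$ and at $(a+s,t_1)$. Log-concavity of $m_\pm$ gives
$$m_+(a,t)\ge\kappa\sqrt{m(t_0)m(t_1)},\qquad m_-(a,t)\ge(1-\kappa)\sqrt{m(t_0)m(t_1)}.$$
Adding shows that $\log m$ is midpoint concave. It is continuous by Lemma 1, hence concave. ∎

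## 4. Proof of Theorem A

The right side of (HJ) is $I(x,\nabla u)$, where $I(x,p)=|p|R(p,p\cdot x)$. This function is $0$-homogeneous in $p$, and is continuous and positive on $\Omega\times S^{n-1}$. The definition in [MM], which uses semicontinuous envelopes at $p=0$, therefore reads as follows.

- $u$ is a *subsolution* if $|p|\le I(x,p)$ for all $x\in\Omega$ and all nonzero $p\in D^+u(x)$.
- $u$ is a *supersolution* if, for all $x\in\Omega$, every $p\in D^-u(x)$ is nonzero and satisfies $|p|\ge I(x,p)$.

**The depth is a solution.** Every $p\in Y(x)$ is nonzero and satisfies $R(p,p\cdot x)=1$. Since $D^-T(x)\subset Y(x)$, the depth is a supersolution.

By Lemma 2(a) and (4), $N_x=1$ on $Y(x)$. Convexity gives $N_x\le1$ on $D^+T(x)=\operatorname{conv}Y(x)$. By (4) again, $R(p,p\cdot x)\ge1$ for every nonzero $p\in D^+T(x)$. So $T$ is a subsolution.

**Uniqueness.** Let $u,v\in C_0(\Omega)$ be a subsolution and a supersolution. As in [MM], we show $u\le v$ by doubling variables.

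If this fails, then $d=\max(\kappa u-v)>0$ for some $\kappa\in(0,1)$. The function
$$\kappa u(x)-v(y)-\frac{|x-y|^2}{2\varepsilon}$$
attains its maximum, which is at least $d$, at some $(x_\varepsilon,y_\varepsilon)$. As $\varepsilon\downarrow0$, we have $x_\varepsilon-y_\varepsilon\to0$. The points stay bounded because $u,v$ vanish at infinity. Along a subsequence, both tend to a point $x_0$ with $\kappa u(x_0)-v(x_0)\ge d$, so $x_0\in\Omega$.

The vector $p_\varepsilon=(x_\varepsilon-y_\varepsilon)/\varepsilon$ lies in $\kappa D^+u(x_\varepsilon)\cap D^-v(y_\varepsilon)$. It is therefore nonzero, and
$$I(y_\varepsilon,p_\varepsilon)\le|p_\varepsilon|\le\kappa I(x_\varepsilon,p_\varepsilon).$$
A limit point $\theta$ of $p_\varepsilon/|p_\varepsilon|$ satisfies $0<I(x_0,\theta)\le\kappa I(x_0,\theta)$, a contradiction. This proves part 1.

**Smaller halfspaces.** Let $H(\theta,t_0)$ be minimal at $x_0$, with $|\theta|=1$. Let $t_1>t_0$ satisfy $S(\theta,t_1)>0$, and put $m=\max_{H(\theta,t_1)}T$. For $\kappa>1$, consider
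$$\Phi(x)=T(x)-m-\kappa\,[S(\theta,\theta\cdot x)-S(\theta,t_1)]\qquad\text{on }\{\theta\cdot x\le t_1\}.$$
The bracket is nonnegative. If $\Phi$ were positive somewhere, it would attain its maximum at a point $x$ with $T(x)>m$. Such a point lies in $\Omega$ and has $\theta\cdot x<t_1$. Then
$$p=-\kappa R(\theta,\theta\cdot x)\,\theta\in D^+T(x),\qquad |p|=\kappa I(x,p),$$
which contradicts the subsolution property.

Hence $\Phi(x_0)\le0$. Letting $\kappa\downarrow1$ gives $m\ge S(\theta,t_1)$. Every point of $H(\theta,t_1)$ has depth at most $S(\theta,t_1)$, with strict inequality in the interior. So $H(\theta,t_1)$ is minimal at a point where $m$ is attained. This proves part 2.

**The distance formula.** By (3) and the identity $N_x=1$ on $Y(x)$, every admissible curve satisfies $(T\circ\xi)'\le N^*_\xi(\xi')$ almost everywhere. Its length is therefore at least $T(x)$.

For the converse, let $H(\theta,\theta\cdot x)$ be minimal at $x$. Take the curve of barycentres $\xi(s)=\gamma(s,\theta)$, $0<s\le T(x)$. By part 2 and Lemma 2(a), $T(\xi(s))=s$ and $\xi$ ends at $x$. Thus $\xi$ is admissible.

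Fix $v\in\mathbb R^n$. By (2), locally uniformly in $s$,
$$q(s,\theta+\varepsilon v)=(\theta+\varepsilon v)\cdot\xi(s)+O(\varepsilon^2).$$
Using (2), Lemma 1 and (4), we obtain for small $\varepsilon>0$
$$\begin{aligned}
-\partial_s[q(s,\theta+\varepsilon v)-q(s,\theta)]
&\le N_{\xi(s)}(\theta+\varepsilon v)-N_{\xi(s)}(\theta)+O(\varepsilon^2)\\
&\le\varepsilon N_{\xi(s)}(v)+O(\varepsilon^2).
\end{aligned}$$
Integrate over an arbitrary compact interval, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $-v\cdot\xi'\le N_\xi(v)$ almost everywhere. Applying it to a countable dense set of $v$ gives $N^*_\xi(\xi')\le1$ almost everywhere. So $\xi$ has length at most $T(x)$. ∎

## 5. Proof of Theorem B

### 5.1. Three lemmas

Write $p_\#\sigma$ for the image of a measure $\sigma$ under $y\mapsto p\cdot y$.

**Lemma 5 (support theorem).** Let $\sigma$ be a finite signed measure with $\int e^{c|y|}\,d|\sigma|<\infty$ for some $c>0$. Then almost every $\theta\in S^{n-1}$ has the following property: for every $t$, if $\theta_\#\sigma$ vanishes on $(t,\infty)$, then $\sigma$ vanishes on $\{\theta\cdot y>t\}$.

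*Proof.* Let $P_t$ be the set of $p\in\mathbb R^n$ for which $p_\#\sigma$ vanishes on $(t,\infty)$. It is the common zero set of the smooth functions
$$F_\phi(p)=\int\phi(p\cdot y)\,d\sigma(y),\qquad\phi\in C_c^\infty(t,\infty).$$

Let $p$ be a Lebesgue density point of $P_t$. Each $F_\phi$ vanishes to infinite order at $p$. Otherwise its first nonzero Taylor term would make it nonzero on a truncated open cone with vertex $p$. So for every multi-index $\kappa$,
$$\int y^\kappa\phi^{(|\kappa|)}(p\cdot y)\,d\sigma(y)=0.$$
Thus $p_\#(y^\kappa\sigma)$ has a polynomial density on $(t,\infty)$. Since it is a finite measure, this polynomial is zero.

The restriction of $\sigma$ to $\{p\cdot y>t\}$ therefore has all moments zero. Its Fourier transform is real analytic by the exponential moment assumption, so the restriction is zero.

Almost every $p$ is a density point of every $P_t$, $t\in\mathbb Q$, that contains it. Such $p$ have the stated property for rational $t$, and hence for all $t$ by approximation from above. The property is invariant under positive scaling of $p$, so it holds almost everywhere on the sphere. ∎

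**Lemma 6 (covering).** Let $0<\alpha\le\max T$. Let $X$ be a full-measure subset of $\{0<T<\alpha\}$ on which $T$ is differentiable. Then the sets $\operatorname{int}H_x$, $x\in X$, cover $\{T<\alpha\}$. Moreover, one can choose at most $2n$ of their inner unit normals $\theta_i$ so that $\max_i\theta_i\cdot y\ge c|y|$ for all $y$.

*Proof.* Suppose that $y$ is not covered. The Lipschitz function $u=\min(T,\alpha)$ then satisfies $\nabla u(x)\cdot(y-x)\ge0$ for almost every $x\in\mathbb R^n$. So $u$ is nonincreasing along almost every ray from $y$. Hence $u(y)=\max u=\alpha$, which proves the first claim.

The uncovered set is thus bounded. It contains the maximum point of $T$, because points of $H_x$ have depth less than $\alpha$. Consequently no $v\ne0$ has nonpositive scalar product with all the normals. This means that $0$ is interior to their convex hull. By Steinitz's theorem, it is interior to the convex hull of at most $2n$ of them. ∎

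**Lemma 7 (reading off masses).** Suppose that $T$ is differentiable at $x\in\Omega$, and that $T_{\nu_j}\to T$ pointwise near $x$. Then there are halfspaces $H_j$ with $x\in\partial H_j$ and $\nu_j(H_j)\to T(x)$ whose normals converge to that of $H_x$. If also $\nu_j\to\nu$ weakly, then
$$\nu(\operatorname{int}H_x)\le T(x)\le\nu(H_x).\tag{5}$$

*Proof.* Choose $H_j=H(\theta_j,\theta_j\cdot x)$, with $|\theta_j|=1$, such that $\nu_j(H_j)\to T(x)$. Let $\theta$ be a limit point of $(\theta_j)$.

If $\theta\cdot v>0$ and $s>0$ is small, then $x+sv\in H_j$ for infinitely many $j$. Hence $T(x+sv)\le T(x)$, and so $\nabla T(x)\cdot v\le0$. This forces $\theta=-\nabla T(x)/|\nabla T(x)|$.

Every open set $O$ with compact closure in $\operatorname{int}H_x$ lies in $H_j$ for large $j$. Thus $\nu(O)\le\liminf\nu_j(O)\le T(x)$, which gives the first inequality in (5). For the second,
$$\nu(H_x)\ge\limsup\nu_j(H_x)\ge\lim T_{\nu_j}(x)=T(x).\qquad∎$$

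### 5.2. Recovering the measure

**Proposition 8.** Let $0<\alpha_0\le\max T$. Suppose that a probability measure $\nu$ satisfies (5) at every differentiability point of $T$ in $\{0<T<\alpha_0\}$. Then $\nu=\mu$ on $\{T<\alpha_0\}$.

*Proof.* **Step 1: the Hessian of the quantile.** We work on $\mathcal P=(0,\alpha_0)\times S^{n-1}$.

Call $(\alpha,\theta)\in\mathcal P$ *regular* if two conditions hold at $(\theta,q(\alpha,\theta))$: the functions $R_w$ with $\deg w\le2$ are differentiable, and the last identity in (1) holds for $\deg w\le1$. Almost every pair is regular, by Lemma 1, Rademacher's theorem and homogeneity.

At a regular pair, (1) reads
$$\partial_{p_j}R=-\partial_t(R\bar y_j),\qquad \partial_{p_j}(R\bar y_i)=-\partial_t(M_{ij}+R\bar y_i\bar y_j).$$
Combining these gives $R(\partial_{p_j}\bar y_i+\bar y_j\partial_t\bar y_i)=-\partial_tM_{ij}$. By (2),
$$Q(\alpha,\theta):=D_p^2q=D_p\gamma=-\frac{\partial_tM}{R}(\theta,q(\alpha,\theta)).\tag{6}$$
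The matrix $Q$ is symmetric and $Q\theta=0$. Also $\theta\cdot\partial_\alpha\gamma=\partial_\alpha q=-1/R$. So the locally Lipschitz map $\gamma:\mathcal P\to\mathbb R^n$ has Jacobian
$$R^{-1}\,\bigl|\det(Q|_{\theta^\perp})\bigr|.\tag{7}$$

**Step 2: good pairs.** Call $(\alpha,\theta)$ *minimal* if $H(\theta,q(\alpha,\theta))$ is minimal at some point. By Lemma 2(a), this is equivalent to $T(\gamma(\alpha,\theta))=\alpha$, and $\gamma$ maps the minimal pairs onto $\{0<T<\alpha_0\}$.

At a minimal pair, $q(\alpha,p)\ge p\cdot\gamma(\alpha,\theta)$ for all $p\ne0$, with equality at $p=\theta$. Hence $Q$ is positive semidefinite at every regular minimal pair.

Call a pair *good* if it is regular and minimal and $Q$ is positive definite on $\theta^\perp$. We claim that
$$\text{if $(\alpha,\theta)$ is good, $\alpha'<\alpha$, and $(\alpha',\theta)$ is regular, then $(\alpha',\theta)$ is good.}\tag{8}$$
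Minimality follows from Theorem A(2). For $0\ne v\perp\theta$, formula (6) shows that $v\cdot M(\theta,t)v$ has negative derivative at $t=q(\alpha,\theta)$. This function is log-concave by Proposition 4. Its derivative is therefore also negative at the larger value $q(\alpha',\theta)$. Applying (6) again proves (8).

**Step 3: equality of tails.** Let $E$ be the null set of points where $T$ is not differentiable. The Jacobian (7) is positive at good pairs. By the area formula, the good pairs mapped into $E$ form a null set.

By Fubini's theorem and (8), there is a null set $Z\subset S^{n-1}$ with the following property. If $\theta\notin Z$ and $(\alpha,\theta)$ is good, then for almost every $\alpha'<\alpha$ the pair $(\alpha',\theta)$ is good and $\gamma(\alpha',\theta)\notin E$.

Applying (5) at these points gives
$$\nu\{\theta\cdot y>t\}\le S(\theta,t)\le\nu\{\theta\cdot y\ge t\}\qquad\text{for almost every }t>q(\alpha,\theta).$$
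The outer terms agree for all but countably many $t$. Hence
$$\theta_\#\nu=\theta_\#\mu\ \text{ on }(q(\alpha,\theta),\infty)\qquad\text{if $(\alpha,\theta)$ is good and $\theta\notin Z$.}\tag{9}$$

**Step 4: conclusion.** For a null set $Z'\supset Z$ of directions, put
$$X(Z')=\{\gamma(\alpha,\theta):(\alpha,\theta)\text{ good},\ \theta\notin Z'\}\setminus E.$$
This set has full measure in $\{0<T<\alpha_0\}$. Indeed, the pairs that are irregular or have $\theta\in Z'$ form a null set, so they have null image under $\gamma$. The regular minimal pairs that are not good have zero Jacobian, so their image is null by the area formula.

Apply Lemma 6 to $X(Z)$. Together with (9), it gives finitely many directions $\theta_i$ such that $\max_i\theta_i\cdot y\ge c|y|$ and each $(\theta_i)_\#\nu$ has an exponentially decaying right tail. Thus $\nu$ has an exponential moment.

Lemma 5 now applies to $\sigma=\nu-\mu$. Let $Z'$ be the union of $Z$ and the exceptional set in that lemma. By (9), $\sigma$ vanishes on $\operatorname{int}H_x$ for every $x\in X(Z')$. These open sets cover $\{T<\alpha_0\}$ by Lemma 6. ∎

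*Proof of Theorem B.* Part 2 follows from Proposition 8 and Lemma 7, applied to the constant sequence $\nu_j=\nu$.

For part 1, take $\alpha_0=\max T$. By Lemma 2(b), the measures agree outside a single point. They have the same total mass, so they are equal.

For part 3, fix $0<\varepsilon<\max T$. Lemma 6 gives at most $2n$ differentiability points $x_i$ with $0<T(x_i)<\varepsilon$ whose normals satisfy $\max_i\theta_i\cdot y\ge c|y|$. Let $H_{i,j}$ be the corresponding halfspaces from Lemma 7. For large $j$, they cover the complement of a fixed ball, and their total $\nu_j$-mass is at most $2n\varepsilon$. So $(\nu_j)$ is tight.

Every weak limit point satisfies (5) at all differentiability points in $\Omega$. By Proposition 8 and Lemma 2(b), it equals $\mu$. ∎

## 6. Proof of Theorem C

We construct nonnegative functions $\rho_\pm=\rho_0\pm f$, with $f\ne0$ and $\int f=0$, together with a family of *bad* halfspaces such that:

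- **(a)** $\int_Hf=0$ whenever $H$ is not bad;
- **(b)** no bad halfspace is minimal at any point, for either $\rho_+$ or $\rho_-$.

Minimal halfspaces exist at every point, so (a) and (b) imply that the two depths agree. The total masses are equal, and we omit the common normalization.

For continuous rapidly decreasing densities, (1) holds and the functions $R_w$ are continuous. So the barycentre condition of Lemma 2(a) holds whenever the section has positive integral.

In both examples, most of the mass lies in thin tubes along convex curves. If a hyperplane crosses the tubes only once, the barycentre of its section lies close to a curve. A nearly tangent halfspace containing that barycentre then has much smaller mass.

### 6.1. Schwartz densities

Write $y=(s,w)\in\mathbb R\times\mathbb R^{n-1}$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. Fix a unit vector $e\in\mathbb R^{n-1}$ and numbers $\beta<b<a^2<a<1$. Define $\varphi$ by
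$$\varphi''(s)=\langle s\rangle^{a-2},\qquad\varphi(0)=\varphi'(0)=0.$$
Put $\Lambda=1+\sup|\varphi'|<\infty$, and
$$\omega(s)=e^{-\langle s\rangle^b},\qquad\delta(s)=\varepsilon\langle s\rangle^{-2}.$$
Both $\log\omega$ and $\log\varphi''$ are Lipschitz.

Let $\chi$ be a smooth probability density supported in the unit ball of $\mathbb R^{n-1}$. The tube density is
$$\tau(s,w)=\frac{\omega(s)}{\delta(s)^{n-1}}\,\chi\!\left(\frac{w-\varphi(s)e}{\delta(s)}\right).$$
It is the average, with weight $\chi(u)\,du$, of the measures $\omega(s)\,ds$ carried by the curves
$$\Gamma_u(s)=(s,\varphi(s)e+\delta(s)u).$$

Choose a nonzero real Schwartz function $g$ with $|g(y)|\le\frac12e^{-\langle y\rangle^a}$ whose Fourier transform has compact support in the open cone
$$\{(\xi_1,\xi'):2\Lambda|\xi'|<|\xi_1|\}.$$
For example, take $\hat g$ to be a small, real, even bump function of Gevrey order strictly between $1$ and $1/a$. Set
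$$\rho_\pm=\tau+\varepsilon\,(e^{-\langle y\rangle^a}\pm g).$$
These are positive Schwartz functions and are $O(e^{-|y|^\beta})$. Also $\int g=\hat g(0)=0$. We call the second summand the background.

Call $H$ bad if $\partial H=\{s+v\cdot w=t\}$ with $|v|<1/(2\Lambda)$. For any other normal $\theta$, the function $\hat g$ vanishes on $\mathbb R\theta$, so the projection of $g$ in direction $\theta$ is zero. This proves (a).

To prove (b), suppose that a bad $H$ is minimal at $x$ for one of $\rho_\pm$. Constants below are independent of $H$ and of small $\varepsilon$.

*Location of $x$.* Along each $\Gamma_u$, the function $s+v\cdot w$ has derivative in $[1/4,2]$. So $\partial H$ meets $\Gamma_0$ at a single point $P=\Gamma_0(s_0)$. It meets every other $\Gamma_u$ once, within $C\delta(s_0)$ of $P$. Hence
$$\int_{\partial H}\tau\ge c\,\omega(s_0),\qquad\int_H\rho_\pm\ge c\,\omega(s_0).\tag{10}$$
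Also $|t|\ge|s_0|/4$, so $|y|\ge c|s_0|$ on $\partial H$. Since $a>b$, the background contributes at most
$$C\varepsilon e^{-c|s_0|^a}\le C\delta(s_0)\omega(s_0)$$
to $\int_{\partial H}|y-P|\rho_\pm$. The point $x$ is the barycentre of the section, so $|x-P|\le C\delta(s_0)$.

*A lighter halfspace.* For a suitable constant $C_1$, the point $x$ lies in
$$H'=\{w\cdot e\le\varphi(s_0)+\varphi'(s_0)(s-s_0)+C_1\delta(s_0)\}.$$
If $\Gamma_u(s)\in H'$, then
$$\int_{s_0}^s(s-r)\varphi''(r)\,dr\le C_1\delta(s_0)+\delta(s)\le C\varepsilon\max\{\varphi''(s_0),\varphi''(s)\}.$$
Let $d=\min(1,|s-s_0|)$. Restricting the integral to a subinterval of length $d$ at either end shows that it is at least $c\,d^2\max\{\varphi''(s_0),\varphi''(s)\}$. Hence $|s-s_0|\le C\sqrt\varepsilon$, and
$$\int_{H'}\tau\le C\sqrt\varepsilon\,\omega(s_0).$$

Next, $s_0\varphi'(s_0)-\varphi(s_0)=(\langle s_0\rangle^a-1)/a$. It follows that $|y|\ge c|s_0|^a-C$ on $H'$. Since $a^2>b$, the background mass of $H'$ is at most
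$$C\varepsilon e^{-c|s_0|^{a^2}}\le C\varepsilon\,\omega(s_0).$$
So the depth of $x$ is at most $C\sqrt\varepsilon\,\omega(s_0)$. For small $\varepsilon$ this contradicts (10), which proves (b). ∎

### 6.2. Compactly supported densities

Use coordinates $(x,y)\in\mathbb R^2$, and let
$$K=\{|y|\le1,\ |x|\le2-y^2\}.$$
The boundary of this convex set consists of two parabolic arcs and the flat sides $[-1,1]\times\{\pm1\}$. For $0<\varepsilon<1$, put
$$m=2k+3,\qquad\psi(y)=(1-y^2)_+,\qquad\omega(y)=(2+y)\psi(y)^m,\qquad\delta(y)=\varepsilon\psi(y)^2.$$
With $\chi$ a smooth probability density supported in $(0,1)$, define
$$\tau(x,y)=\frac{\omega(y)}{\delta(y)}\,\chi\!\left(\frac{2-y^2-|x|}{\delta(y)}\right)\quad\text{for }|y|<1,$$
and $\tau=0$ elsewhere. For fixed $\varepsilon$, its derivatives of order $j$ are $O(\psi^{m-2-2j})$. Hence $\tau\in C^k$.

The function $\tau$ is supported in two tubes inside $K\cap\{|x|\ge1\}$. Each tube is an average of the measures $\omega(y)\,dy$ on the curves $|x|=2-y^2-u\delta(y)$, $0<u<1$.

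Choose a nonzero $g\in C_c^\infty(-\frac12,\frac12)$ orthogonal to all polynomials of degree at most $2m+5$. Choose $h\in C_c^\infty(-\frac12,\frac12)$ with $h\ge|g|$. Set
$$\rho_\pm=\tau+\varepsilon\,\psi(y)^{m+2}\,(h(x)\pm g(x)).$$
Again we call the second summand the background. Call a halfplane bad if its boundary is not horizontal and meets one of the segments $I_\pm=[-\frac12,\frac12]\times\{\pm1\}$.

*Proof of (a).* Horizontal boundaries give zero because $\int g=0$. Any other boundary line of a halfplane that is not bad either misses the rectangle $\operatorname{conv}(I_+\cup I_-)$ or separates $I_+$ from $I_-$. The first case again gives zero.

In the second case, the line is the graph of an affine function $\ell$ with $|\ell|<1$ on $[-\frac12,\frac12]$. On this interval, $\int_{-1}^{\ell(x)}\psi^{m+2}\,dy$ is a polynomial in $x$ of degree at most $2m+5$. Its integral against $g$ vanishes.

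*Proof of (b) for small $\varepsilon$.* Suppose that $\varepsilon_j\to0$ and that a bad halfplane $H_j$ is minimal at $z_j$ for one of the two corresponding densities. A bad halfplane contains a corner of $K$ in its interior, so it has positive mass. Therefore $z_j\in K$. Pass to a subsequence with $z_j\to z$ and $H_j\to H$.

The measures converge weakly to the measure $\mu_0$ given by $\omega(y)\,dy$ on each parabolic arc. Lines are $\mu_0$-null, so $H$ is minimal for $\mu_0$ at $z$. Its boundary meets $I_+\cup I_-$.

**Case 1: $\partial H$ is not horizontal.** Then $\mu_0(H)>0$, so $z\in\operatorname{int}K$. One end of the chord $\partial H\cap K$ is interior to a flat side. If the other end were interior to an arc, a small rotation about $z$ would decrease $\mu_0(H)$. So the chord joins the two flat sides, and $z$ has depth $m_0:=\int\omega$, which is half the total mass.

The depth of $\mu_0$ is quasi-concave and even in $x$. Hence some point $(0,y_0)$ has depth at least $m_0$. The horizontal line through this point must bisect $\mu_0$, and the factor $2+y$ in $\omega$ forces $0<y_0<1$.

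Consider the halfplane above the line through $(0,y_0)$ and $(1,1)$. It meets the right arc only at $(1,1)$, and it omits a neighbourhood of $(-1,-1)$ in the left arc. Its mass is less than $m_0$, a contradiction.

**Case 2: $\partial H$ is horizontal.** We treat $\partial H=\{y=-1\}$. The other case is identical, since we now use only that $\omega$ is comparable to $\psi^m$.

Minimality gives $H=\{y\le-1\}$. After reflecting in $x$ if necessary, for large $j$ we have
$$H_j=\{y+1\le s(x-a)\},\qquad|a|\le\tfrac12,\qquad 0<s=s_j\to0.$$
Write $\varepsilon=\varepsilon_j$. Constants below are independent of $j$.

The line $\partial H_j$ misses the left tube. Along each curve of the right tube, $y+1-s(x-a)$ has $y$-derivative in $[1/2,2]$. So the line crosses each of these curves once, at a height with $s/2\le y+1\le5s/2$. All the crossings lie within $C\varepsilon s^2$ of the point $P=(2-y_0^2,y_0)$ where the line meets the right arc. Consequently
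$$\int_{\partial H_j}\tau\ge cs^m,\qquad\int_{H_j}\rho_\pm\ge cs^{m+1}.\tag{11}$$
The integral of the background over $\partial H_j$ is at most $C\varepsilon s^{m+2}$. Thus the barycentre $z_j$ lies within $C\varepsilon s^2$ of $P$. For a suitable constant $C_1$, it belongs to
$$H'=\{x\ge2-y_0^2-2y_0(y-y_0)-C_1\varepsilon s^2\}.$$
On $H'\cap K$ we have $(y-y_0)^2\le C_1\varepsilon s^2$. So $H'$ has mass at most $C\sqrt\varepsilon\,s^{m+1}$. For large $j$, this contradicts (11) and the minimality of $H_j$.

Both cases are impossible. This proves (b) and Theorem C. ∎
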